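# Local operators and the completions of a differential restriction category

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cockett, Cruttwell and Gallagher proved that differential restriction structure lifts to the join completion and to the classical completion of a restriction category. We give one short proof of both statements. Call an operator on hom-sets *local* if it commutes with restriction of domains. Local operators extend to either completion and are determined by their values on the original maps. Pairing, addition and differentiation are local, and both sides of every axiom are local in each variable. So the operations extend and the axioms remain true.

## 1. The theorem

Let $\mathbf{Jn}(\mathbb X)$ be the join completion of a restriction category $\mathbb X$. If $\mathbb X$ has finite joins, let $\mathbf{Cl}(\mathbb X)$ be its classical completion, which adds relative complements. Both constructions are recalled in Section 2.

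**Theorem** (Cockett–Cruttwell–Gallagher [2, §§5–6]). *Let $\mathbb X$ be a differential restriction category. Let $\mathbb Y=\mathbf{Jn}(\mathbb X)$, or suppose that $\mathbb X$ has finite joins and let $\mathbb Y=\mathbf{Cl}(\mathbb X)$. Then $\mathbb Y$ has a unique differential restriction structure that is strictly preserved by the canonical functor $J:\mathbb X\to\mathbb Y$.*

*The same holds with "differential" replaced throughout by "cartesian", "left additive" or "cartesian left additive".*

Uniqueness is a small addition to the statements in [2]. In Section 6 we check that our structure is the one defined there. We also show that the joins of $\mathbf{Cl}(\mathbb X)$ must be understood as finite joins, even when $\mathbb X$ has all joins.

**Previous work.** The completions are due to Cockett and Manes [4], the first following Grandis [7]. The only earlier proof of the theorem that I know is the original one [2, pp. 595–610]. It treats the two completions separately. For the classical completion it:

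- defines pairing, addition and differentiation by formulas, each of which must be shown to be well defined;
- proves the universal property of products through a rewriting criterion for equality of classical maps;
- verifies axioms by expanding both sides into joins of formal differences. Two of the nine differential axioms are written out.

**What is new.** We replace these steps, for both completions, by a single extension lemma (Lemma 3). Well-definedness is checked once, no criterion for equality is needed, and no axiom is expanded. All but four of the equations transfer simply because each variable occurs once on each side. The other four take a few lines in total.

From the literature we use only elementary properties of restriction categories and the existence of the two completions as restriction categories with joins. The original proof takes the same facts as given. No result of [2] is assumed. The three identities in Lemma 2 occur there as auxiliary facts, and we prove them.

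The method is modelled on extension of scalars for multilinear maps. Viewing partial maps as a set acted on by domains is familiar from sheaf theory [5]. The role of equations without repeated variables recalls Gautam's theorem on power algebras [6]. Operators have also been extended to completions of difference-restriction algebras in [1].

## 2. Definitions

### Restriction categories

Composition is diagrammatic: $fg$ means $f$ followed by $g$. A *restriction category* [3] assigns to each $f:A\to B$ a map $\bar f:A\to A$ such that
$$\bar f f=f,\qquad \bar f\,\bar g=\bar g\,\bar f,\qquad \overline{\bar f g}=\bar f\,\bar g,\qquad f\bar g=\overline{fg}\,f .$$
It follows that $\overline{f\bar g}=\overline{fg}$, and that the maps $e:A\to A$ with $e=\bar e$ form a commutative monoid $\mathcal O(A)$ of idempotents.

A map $f$ is *total* if $\bar f=1$. We write $f\le g$ if $f=\bar fg$, or equivalently if $f=eg$ for some $e\in\mathcal O(A)$. Parallel maps are *compatible* if $\bar fg=\bar gf$.

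The category *has (finite) joins* if every (finite) pairwise compatible family has a least upper bound, and precomposition preserves these bounds. It is standard that postcomposition and restriction then preserve them too. The empty join is $\emptyset$, and $f,g$ are *disjoint* if $\bar f\,\bar g=\emptyset$.

For $u:C\to A$ and $e\in\mathcal O(A)$, put $u^*e=\overline{ue}\in\mathcal O(C)$. This is the inverse image of the domain $e$. The axioms give
$$ue=(u^*e)\,u,\qquad u^*\bar f=\overline{uf},\qquad (vu)^*e=v^*(u^*e),\qquad u^*(ee')=(u^*e)(u^*e'). \tag{1}$$
Also $u^*$ preserves joins, including $\emptyset$. In particular it preserves order and disjointness.

### The axioms

A restriction category is *cartesian* if it has an object $T$ with total maps $!_A:A\to T$, and objects $A\times B$ with total projections $\pi_0,\pi_1$, such that:

- **(C1)** $f=\bar f\,!_A$ for every $f:A\to T$.
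- **(C2)** For $f:C\to A$ and $g:C\to B$ there is a unique map $\langle f,g\rangle$ with $\langle f,g\rangle\pi_0=\bar gf$ and $\langle f,g\rangle\pi_1=\bar fg$.

The uniqueness clause implies

- **(C3)** $\langle h\pi_0,h\pi_1\rangle=h$.

Put $f\times g=\langle\pi_0f,\pi_1g\rangle$ and $\Delta=\langle1,1\rangle$.

A restriction category is *left additive* if its hom-sets carry $+$ and $0$ such that:

- **(A1)** $(f+g)+h=f+(g+h)$, $\ f+g=g+f$, $\ f+0=f$.
- **(A2)** $\overline{f+g}=\bar f\,\bar g$, $\ \bar0=1$, $\ f0=\bar f0$.
- **(A3)** $f(g+h)=fg+fh$.

It is *cartesian left additive* if it has both structures and:

- **(A4)** $(f+g)\times(h+k)=(f\times h)+(g\times k)$ and $0\times0=0$.
- **(A5)** $(f+g)t=ft+gt$ and $0t=0$, for each constant $t\in\{\pi_0,\pi_1,\Delta\}$.

In [2], (A5) is phrased with compatibility in place of equality. This is the same condition, because $t$ is total and so the two sides have the same restriction.

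A *differential restriction category* is a cartesian left additive restriction category with an operation taking $f:A\to B$ to $Df:A\times A\to B$ such that:

- **(D1)** $D(f+g)=Df+Dg$ and $D0=0$.
- **(D2)** $\langle g+h,k\rangle Df=\langle g,k\rangle Df+\langle h,k\rangle Df$ and $\langle0,g\rangle Df=\overline{gf}\,0$.
- **(D3)** $D\pi_0=\pi_0\pi_0$ and $D\pi_1=\pi_0\pi_1$.
- **(D4)** $D\langle f,g\rangle=\langle Df,Dg\rangle$.
- **(D5)** $D(fg)=\langle Df,\pi_1f\rangle Dg$.
- **(D6)** $\langle\langle g,0\rangle,\langle h,k\rangle\rangle DDf=\bar h\,\langle g,k\rangle Df$.
- **(D7)** $\langle\langle0,h\rangle,\langle g,k\rangle\rangle DDf=\langle\langle0,g\rangle,\langle h,k\rangle\rangle DDf$.
- **(D8)** $D\bar f=(1\times\bar f)\pi_0$.
- **(D9)** $\overline{Df}=1\times\bar f$.

### The two completions

We recall the constructions of [4]. Each is a restriction category with the same objects as $\mathbb X$. The functor $J$ is the identity on objects and preserves restriction.

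**The join completion.** A map of $\mathbf{Jn}(\mathbb X)$ is a down-closed set $F$ of pairwise compatible parallel maps of $\mathbb X$. The structure is
$$FG=\{fg: f\in F,\ g\in G\},\qquad \bar F=\{\bar f:f\in F\},\qquad Jf=\{g:g\le f\}.$$
This category has all joins, given by unions. In particular $F=\bigvee_{f\in F}Jf$.

**The classical completion.** A *piece* is a pair $(f,f')$ with $f'\le f$, thought of as $f$ with $f'$ removed. A *raw map* is a finite formal sum $\bigsqcup_i(f_i,f_i')$ of parallel pieces such that $\bar f_i\,\bar f_j=\overline{f_i'}\,\bar f_j\vee\bar f_i\,\overline{f_j'}$ for $i\ne j$. Maps of $\mathbf{Cl}(\mathbb X)$ are raw maps modulo the equivalence generated by two rules, which may be applied to any piece:

- *Breaking:* replace $(f,f')$ by $(ef,ef')\sqcup(f,f'\vee ef)$, where $e\in\mathcal O(A)$.
- *Collapse:* delete a piece $(f,f)$.

Composition and restriction are computed piece by piece:
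$$(f,f')(g,g')=(fg,\ f'g\vee fg'),\qquad \overline{(f,f')}=(\bar f,\overline{f'}),\qquad Jf=(f,\emptyset).$$
This category has finite joins, and every raw map is the disjoint join of its pieces. If $P=(f,f')$ is a piece, then breaking $Jf$ along $\overline{f'}$ gives
$$Jf=Jf'\vee P,\qquad\text{with $Jf'$ and $P$ disjoint.} \tag{2}$$

## 3. Local operators

**Definition.** Let $u:C\to A$ be a map in a restriction category. A function $\Phi:\hom(A,B)\to\hom(C,B')$ is *$u$-local* if
$$\Phi(ef)=(u^*e)\,\Phi(f)\qquad\text{for all }f:A\to B\text{ and }e\in\mathcal O(A).$$
It is *local* if it is $u$-local for some $u$. A binary operation $\diamond$ is *bilocal* if it is $1$-local in each variable, that is,
$$(ef)\diamond g=e(f\diamond g)=f\diamond(eg).$$

Informally, $\Phi$ is $u$-local when $\Phi(f)$ near a point $x$ depends only on $f$ near $u(x)$.

**Lemma 1.** *In any restriction category:*

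*(a) The operators $f\mapsto f$, $f\mapsto fh$ and $f\mapsto\bar f$ are $1$-local, and $f\mapsto hf$ is $h$-local.*

*(b) If $\Phi$ is $u$-local and $\Psi$ is $v$-local, then $f\mapsto\Psi(\Phi f)$ is $vu$-local.*

*(c) If $\Phi$ and $\Psi$ are both $u$-local and $\diamond$ is bilocal, then $f\mapsto\Phi f\diamond\Psi f$ is $u$-local.*

*(d) If the category has (finite) joins, then local operators preserve these joins and preserve disjointness.*

*Proof.* Part (a) follows from $\overline{ef}=e\bar f$ and $he=(h^*e)h$. Part (b) follows from $(vu)^*e=v^*(u^*e)$. Part (c) holds because $u^*e$ is idempotent.

For (d), let $\Phi$ be $u$-local and $f=\bigvee_i f_i$. Then
$$\Phi f=(u^*\bar f)\,\Phi f=\bigvee_i(u^*\bar f_i)\,\Phi f=\bigvee_i\Phi(\bar f_if)=\bigvee_i\Phi f_i .$$
The first equality also gives $\overline{\Phi f}\le u^*\bar f$ for every $f$. Since $u^*$ preserves disjointness, so does $\Phi$. ∎

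**Lemma 2.** *Pairing in a cartesian restriction category is bilocal. Addition in a left additive restriction category is bilocal. In a differential restriction category, $D$ is $\pi_1$-local.*

*Proof.* The map $e\langle f,g\rangle$ has projections $e\bar gf$ and $e\bar fg$. By (C2) it equals both $\langle ef,g\rangle$ and $\langle f,eg\rangle$.

The map $ef+g$ has restriction $e\bar f\,\bar g\le e$. Hence $ef+g=e(ef+g)=ef+eg=e(f+g)$. The other variable follows by commutativity.

Finally, put $d=\pi_1^*e$. Then $\pi_1e=d\pi_1$, so $1\times e=\langle\pi_0,d\pi_1\rangle=d$. By (D5) and (D8),
$$D(ef)=\langle De,\pi_1e\rangle Df=\langle d\pi_0,d\pi_1\rangle Df=d\,Df. \qquad ∎$$

## 4. The extension lemma

From now on $\mathbb Y$ is either completion of $\mathbb X$.

**Lemma 3.**

*(a) Let $\Phi,\Psi:\mathbb Y(A,B)\to\mathbb Y(C,B')$ be local, possibly for different maps $u$. If $\Phi(Jf)=\Psi(Jf)$ for all $f\in\mathbb X(A,B)$, then $\Phi=\Psi$.*

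*(b) Let $u\in\mathbb Y(C,A)$, and let $\varphi:\mathbb X(A,B)\to\mathbb Y(C,B')$ satisfy $\varphi(ef)=u^*(Je)\,\varphi(f)$ for all $f$ and all $e\in\mathcal O(A)$ in $\mathbb X$. Then there is a $u$-local operator $\Phi$ on $\mathbb Y(A,B)$ with $\Phi(Jf)=\varphi(f)$ for all $f$.*

*Proof of (a).* By Lemma 1(d), both operators preserve joins. This settles the case of $\mathbf{Jn}(\mathbb X)$, and reduces the case of $\mathbf{Cl}(\mathbb X)$ to a single piece $P=(f,f')$.

Put $a=\Phi P$, $b=\Psi P$ and $c=\Phi(Jf')=\Psi(Jf')$. By (2) and Lemma 1(d), we have $a\vee c=b\vee c$, and $c$ is disjoint from both $a$ and $b$. So
$$a=\bar a(a\vee c)=\bar a(b\vee c)=\bar ab\le b.$$
By symmetry $a=b$.

*Proof of (b) for $\mathbf{Jn}(\mathbb X)$.* Write $d_f=u^*(J\bar f)$. Since $\varphi(f)=d_f\,\varphi(f)$, we have $\overline{\varphi(f)}\le d_f$. If $f$ and $g$ are compatible, then
$$d_f\,\varphi(g)=\varphi(\bar fg)=\varphi(\bar gf)=d_g\,\varphi(f).$$
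Precomposing with $\overline{\varphi(f)}\ \overline{\varphi(g)}$ shows that $\varphi(f)$ and $\varphi(g)$ are compatible. We may therefore define
$$\Phi F=\bigvee_{f\in F}\varphi(f).$$
Since $\varphi(ef)\le\varphi(f)$, we have $\Phi(Jf)=\varphi(f)$. For $E=\bar E$,
$$\Phi(EF)=\bigvee_{e\in E,\ f\in F}u^*(Je)\,\varphi(f)=(u^*E)\,\Phi F.$$

*Proof of (b) for $\mathbf{Cl}(\mathbb X)$.* Define $\Phi$ on a piece $P=(f,f')$, and then on raw maps, by
$$\Phi P=(u^*\bar P)\,\varphi(f),\qquad \Phi\Big(\bigsqcup_iP_i\Big)=\bigvee_i\Phi P_i .$$
The join exists because the maps $u^*\bar P_i$ are pairwise disjoint. If a piece $Q$ has first component $ef$, then $\bar Q\le Je$ by (2), and so
$$\Phi Q=(u^*\bar Q)\,u^*(Je)\,\varphi(f)=(u^*\bar Q)\,\varphi(f). \tag{3}$$

Suppose $P=(f,f')$ breaks into $Q_1\sqcup Q_2$. The first components of $Q_1$ and $Q_2$ are $ef$ and $f$, so (3) gives
$$\Phi Q_1\vee\Phi Q_2=u^*(\bar Q_1\vee\bar Q_2)\,\varphi(f)=\Phi P.$$
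A piece $(f,f)$ equals $\emptyset$ in $\mathbb Y$, so it contributes $\emptyset$. Hence $\Phi$ is well defined on $\mathbb Y(A,B)$. Moreover $\Phi(Jf)=u^*(J\bar f)\,\varphi(f)=\varphi(f)$.

For locality, let $E=\bar E=\bigsqcup_jE_j$ and $F=\bigsqcup_iP_i$, where $E_j$ has first component $e_j\in\mathcal O(A)$ and $P_i$ has first component $f_i$. The piece $E_jP_i$ of $EF$ has first component $e_jf_i$. By (3) and (1),
$$\Phi(EF)=\bigvee_{i,j}u^*(E_j\bar P_i)\,\varphi(f_i)=\bigvee_{i,j}(u^*E_j)\,\Phi P_i=(u^*E)\,\Phi F. \qquad ∎$$

## 5. Proof of the theorem

### Step 1: the operations extend

Keep the objects $T$ and $A\times B$. Define $!$, $\pi_0$, $\pi_1$ and $0$ in $\mathbb Y$ by applying $J$; these maps remain total. By Lemmas 2 and 3(b), the function $f\mapsto J(Df)$ extends to a $\pi_1$-local operator $D$ on $\mathbb Y$.

Let $\diamond$ be pairing or addition in $\mathbb X$. We extend it one variable at a time. For fixed $g$ in $\mathbb X$, extend $f\mapsto J(f\diamond g)$ to a $1$-local operator $F\mapsto F\diamond g$. Then
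$$F\diamond(eg)=Je\,(F\diamond g)$$
by Lemma 3(a), since both sides are local in $F$ and agree when $F=Jf$. So, for fixed $F$, we may extend $g\mapsto F\diamond g$ to a $1$-local operator $G\mapsto F\diamond G$. For $E=\bar E$ we have
$$(EF)\diamond G=E(F\diamond G),$$
since both sides are local in $G$ and agree when $G=Jg$.

Thus $\mathbb Y$ has a bilocal pairing, a bilocal addition and a $\pi_1$-local $D$, and $J$ preserves all the operations.

### Step 2: the equations transfer

Consider an equation that holds in $\mathbb X$. Suppose that in $\mathbb Y$ each side is local in each variable, for all fixed values of the other variables. **Then the equation holds in $\mathbb Y$.** Indeed, it holds when all variables lie in the image of $J$, and Lemma 3(a) removes this condition from one variable at a time.

It therefore suffices to check this locality for the equations in (C1)–(C3), (A1)–(A5) and (D1)–(D9). In each of them, every variable occurs on both sides.

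If a variable occurs exactly once in a term, then the term is a composite of local operators applied to that variable, by Lemma 1(a) and Step 1. So it is local in that variable by Lemma 1(b). This proves all the equations but four. In particular it proves the two equations in (C2).

Each of the four remaining equations has one side with a repeated variable. That side is a pairing or a sum. By Lemma 1(c), it is enough that its two arguments are $u$-local for the same $u$:

| Equation | Side with a repetition | Variable | Common $u$ |
|---|---|---|---|
| (C3) | $\langle h\pi_0,h\pi_1\rangle$ | $h$ | $1$ |
| (A3) | $fg+fh$ | $f$ | $1$ |
| (D5) | $\langle Df,\pi_1f\rangle$, followed by $Dg$ | $f$ | $\pi_1$ |
| (D2) | $\langle g,k\rangle Df+\langle h,k\rangle Df$ | $k$ | $1$ |
| (D2) | $\langle g,k\rangle Df+\langle h,k\rangle Df$ | $f$ | $k$ |

In (D5) the pairing is followed by the fixed map $Dg$, which preserves locality. The first four rows are immediate from Lemma 1(a),(b) and Step 1. For the last row, use (1) together with $\langle g,k\rangle\pi_1=\bar gk$ and $\bar g\langle g,k\rangle=\langle g,k\rangle$:
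$$\langle g,k\rangle D(ef)=\langle g,k\rangle(\pi_1^*e)\,Df=\overline{\bar gke}\,\langle g,k\rangle Df=(k^*e)\,\langle g,k\rangle Df .$$
The same calculation applies with $h$ in place of $g$. Hence all the equations hold in $\mathbb Y$.

### Step 3: uniqueness

The only axiom left is the uniqueness clause of (C2). If $h\pi_0=\bar gf$ and $h\pi_1=\bar fg$ in $\mathbb Y$, then (C3) and bilocality give
$$h=\langle\bar gf,\bar fg\rangle=\langle\bar ff,\bar gg\rangle=\langle f,g\rangle .$$
So $\mathbb Y$ is a differential restriction category, and $J$ preserves its structure.

In any other such structure, the constants are the same and the operations are local in each variable by Lemma 2. They agree with ours on the image of $J$, hence everywhere by Lemma 3(a).

For the cartesian, left additive and cartesian left additive versions, omit the operations and equations that are not present. ∎

## 6. Comparison with the original statements

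Neither of the following remarks is needed for the proof.

**The explicit formulas.** Let $\diamond$ be pairing or addition. In $\mathbf{Jn}(\mathbb X)$, preservation of joins shows that $F\diamond G$ and $DF$ are the down-closures of
$$\{f\diamond g:f\in F,\ g\in G\}\qquad\text{and}\qquad\{Df:f\in F\}.$$
The first set is already down-closed, by bilocality.

In $\mathbf{Cl}(\mathbb X)$, let $P=(f,f')$ and $Q=(g,g')$. By (2), $P=\bar P\,Jf$ and $Q=\bar Q\,Jg$. Therefore
$$P\diamond Q=\bar P\,\bar Q\,J(f\diamond g)=\big(f\diamond g,\ (f'\diamond g)\vee(f\diamond g')\big),$$
$$DP=(\pi_1^*\bar P)\,J(Df)=(Df,Df').$$
The values on general maps are the joins of the values on their pieces. These are exactly the definitions in [2, §§5–6].

**Finite and infinite joins.** In [4], "join restriction category" refers to finite joins. The definition in [2] asks for arbitrary joins. The hypothesis of our theorem covers both conventions. However, the assertion in [2, §6.4] that $\mathbf{Cl}(\mathbb X)$ is again a differential *join* restriction category must be read with finite joins, as the following example shows.

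Let $\mathbb X$ consist of the smooth maps defined on open subsets of the spaces $\mathbb R^n$. It has all joins. To a raw map $F=\bigsqcup_i(f_i,f_i')$ with source $\mathbb R$, assign the set
$$|F|=\bigcup_i\big(\operatorname{dom}f_i\setminus\operatorname{dom}f_i'\big).$$
This set is unchanged by breaking and collapse. It is monotone in $F$, because $|\bar FG|=|F|\cap|G|$.

Let $e_x$ be the partial identity on $\mathbb R\setminus\{x\}$. The pieces $P_q=(1,e_q)$, for $q\in\mathbb Q$, are pairwise compatible and satisfy $|P_q|=\{q\}$. For irrational $x$, breaking along $e_x$ and collapsing gives $P_q=(e_x,e_xe_q)\le Je_x$. A join $F$ of all the $P_q$ would therefore have $|F|=\mathbb Q$. This is impossible: a finite Boolean combination of open sets has nowhere dense boundary, whereas the boundary of $\mathbb Q$ is $\mathbb R$.
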